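\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\LS}{\mathrm{LS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\setc}{\textsc{Set Cover}}
\newcommand{\knap}{\textsc{Knapsack}}

\begin{document}
\title{Set Cover Revisited: Short Proofs for Sub-exponential Time Approximations and Lift-and-Project Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012, Chlamt\'a\v{c}, Friggstad and Georgiou showed that \setc\ has an $H_{n/d}$-approximation in time $\mathrm{poly}(n,m)\cdot m^{O(d)}$, and that $d$ levels of the Lov\'asz--Schrijver hierarchy attain this ratio once the objective is made a constraint. Without that constraint, they proved a Sherali--Adams integrality gap of $(1-\eps)\ln n$ at level $\Omega(n)$. For \knap, they bounded the gap at level $k$ of $\LS_+$ by $1+O(k^{-1/3})$.

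We give short, self-contained proofs of all these results at full strength. The \setc\ algorithms follow from one telescoping inequality, by placing the greedy phase first. The Sherali--Adams solution is a product distribution, so no alternating sums need to be estimated. The \knap\ bound follows from a single induction on the level, which gives $1+\sqrt{3/k}$.
\end{abstract}

\section{Introduction}

An instance of \setc\ consists of a set $X$ of $n$ items and a family $\mathcal S$ of $m$ cover-sets with union $X$, each with a cost $c(S)\ge0$. We seek a cheapest subfamily with union $X$, and denote its cost by $\OPT$. For real $z\ge1$ let $H_z=\sum_{j=1}^{\lfloor z\rfloor}1/j$.

By work of Johnson~\cite{J}, Lov\'asz~\cite{L} and Chv\'atal~\cite{C}, the greedy algorithm has ratio $H_n$, and even $H_b$ when no cover-set has more than $b$ items. A ratio of $(1-\eps)\ln n$ is NP-hard to achieve~\cite{DS}. Cygan, Kowalik and Wykurz~\cite{CKW} achieved it in time $2^{O(n^\eps)}\mathrm{poly}(m)$.

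\subsection{Hierarchies of relaxations and the comparison with \knap}

The systems of Lov\'asz and Schrijver~\cite{LS} and of Sherali and Adams~\cite{SA} tighten a linear relaxation level by level. Chlamt\'a\v{c}, Friggstad and Georgiou~\cite{CFG} asked whether they can reproduce the tradeoff of Cygan et al. Two earlier results pointed in opposite directions. Alekhnovich, Arora and Tourlakis~\cite{AAT} had shown that the logarithmic gap of \setc\ survives linearly many levels of the semidefinite system $\LS_+$. Karlin, Mathieu and Nguyen~\cite{KMN} had shown that $k$ levels of the Lasserre system reduce the gap of \knap\ to $1+O(1/k)$.

\subsection{Our Results}

We reprove the three principal theorems of~\cite{CFG}. All comparisons refer to the arXiv version of that paper.

\begin{theorem}\label{thm:approx}
Let $1\le d\le n$, where $d$ may depend on $n$. Then \setc\ can be approximated within $H_{n/d}$ in time $\mathrm{poly}(n,m)\cdot m^{O(d)}$.
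\end{theorem}

The two proofs in~\cite{CFG} guess, or condition on, $d$ cover-sets. They then show by an ordering argument that the remaining sets are small, and invoke Chv\'atal's $H_b$ theorem. In Section~\ref{sec:approx} the greedy phase comes first, and neither the ordering argument nor Chv\'atal's theorem is needed.

This order of the phases is due to Cygan et al. In particular, our combinatorial algorithm is the warm-up that Cygan, Kowalik, Pilipczuk and Wykurz describe before their refined algorithm~\cite[Section~4.1]{CKPW}. Our only addition to it is the observation that stopping a constant factor earlier makes the refinement unnecessary. Our Lov\'asz--Schrijver rounding, which uses the same level $d$ as~\cite{CFG}, appears to be new.

\begin{theorem}\label{thm:sa}
Fix $0<\eps<1$ and $\gamma>0$. For every sufficiently large $n$, some \setc\ instance with $n$ items and $n$ cover-sets has integrality gap at least $\frac{1-\eps}{1+\gamma}\ln n$ at level $\bigl\lfloor\frac{\gamma(\eps-\eps^2)}{1+\gamma}n\bigr\rfloor$ of the Sherali--Adams system.
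\end{theorem}

In~\cite{CFG} this is proved for $\eps,\gamma\le\frac12$. The instances are quoted from~\cite{AAT}, and the solution is a ratio of factorials whose feasibility takes several pages to verify. In Section~\ref{sec:sa} we use the moments of independent coins, which give the same objective value and are checked in a few lines. We also construct a variant of the instances of~\cite{AAT} from scratch. The feasibility criterion behind our solution is known: see Goemans and Tun\c{c}el~\cite{GT} and Au and Tun\c{c}el~\cite[Theorem~15]{AT}. Independent coins were also used for partial vertex cover in~\cite{G+}. Our contribution is to see that this tool gives the exact parameters of Theorem~\ref{thm:sa}.

\begin{theorem}\label{thm:knap}
For every $k\ge1$, the level-$k$ $\LS_+$ relaxation of \knap\ has integrality gap at most $1+\sqrt{3/k}$.
\end{theorem}

The bound stated in~\cite{CFG} is $1+O(k^{-1/3})$, and a footnote there indicates a refinement corresponding to the exponent $1/2$. That proof separates large from small rewards and balances two kinds of conditioning step in a four-case algorithm. In Section~\ref{sec:knap} we keep its idea of testing positive semidefiniteness on the reward vector, and replace the rest by an induction that we have not seen elsewhere.

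Section~\ref{sec:prelim} contains the facts about the Lov\'asz--Schrijver system that we need. Sections~\ref{sec:comb} and~\ref{sec:sa}, which prove Theorems~\ref{thm:approx} and~\ref{thm:sa}, can be read without it.

\section{Preliminaries on the Lov\'asz--Schrijver System}\label{sec:prelim}

\begin{definition}
For a polytope $P\subseteq[0,1]^N$, let $K_0(P)=K_0^+(P)=\{(\lambda,\lambda x):\lambda\ge0,\ x\in P\}$, with coordinates numbered $0,\dots,N$. For $t\ge1$, a vector $v$ lies in $K_t(P)$ if there is a symmetric matrix $Y$, called a \emph{witness}, such that
\[
Ye_0=\mathrm{diag}(Y)=v,\qquad Ye_i,\ Y(e_0-e_i)\in K_{t-1}(P)\quad(1\le i\le N).
\]
The cone $K_t^+(P)$ is defined from $K_{t-1}^+(P)$ in the same way, with $Y$ also required to be positive semidefinite.
\end{definition}

These are convex cones, and they are nested because $v=Ye_i+Y(e_0-e_i)$. For a 0-1 point $z\in P$, the vector $v=(1,z)$ lies in all of them, with witness $vv^\top$.

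Let $Y$ be a witness for $(1,x)$. If $x_i=0$, then $Ye_i=0$, since this vector lies in $K_0(P)$ and its coordinate $0$ vanishes. If $x_i>0$, we define $x^i$ by $Ye_i=x_i\,(1,x^i)$. Passing from $x$ to $x^i$ is called \emph{conditioning} on $i$. It uses up one level and gives $x^i_i=1$. The following is standard (cf.~\cite{CD,GT}).

\begin{fact}\label{fact:face}
\textup{(a)} In either system, a coordinate equal to $1$ remains $1$ under conditioning.

\textup{(b)} Let $v\in K_t^+(P)$ satisfy $v_j=v_0$. Deleting coordinate $j$ from $v$ gives a vector of $K_t^+(P')$, where $P'$ is $\{x\in P:x_j=1\}$ with coordinate $j$ deleted.
\end{fact}

\begin{proof}
Let $Y$ be a witness for a vector $v$ with $v_j=v_0$. Both $Ye_i$ and $Y(e_0-e_i)$ satisfy the inequality $w_j\le w_0$, which is valid on $K_0(P)$. Their sum $v$ satisfies it with equality, so each of them does. This proves (a). Part (b) is immediate for $t=0$. For $t\ge1$, apply it inductively to all the vectors $Ye_i$ and $Y(e_0-e_i)$. This shows that $Y$ without row and column $j$ is the required witness.
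\end{proof}

\section{Two Proofs of Theorem~\ref{thm:approx}}\label{sec:approx}

A \emph{fractional cover} is a vector $x\in[0,1]^{\mathcal S}$ with $\sum_{S\ni a}x_S\ge1$ for every item $a$. Its cost is $\sum_Sc(S)x_S$. While an algorithm runs, $U$ denotes the set of uncovered items. The \emph{density} of $S$ is $c(S)/|S\cap U|$, taken to be infinite if $S$ misses $U$. Both proofs use the textbook bound for one greedy step.

\begin{lemma}\label{lem:step}
Let $x$ be a fractional cover of cost at most $q$, and let $S$ have minimum density in a family that contains the support of $x$. If $u=|U|>0$ and $u'=|U\setminus S|$, then $c(S)\le q\,(1-u'/u)$. In particular, $c(S)\le q\ln(u/u')$ when $u'>0$.
\end{lemma}

\begin{proof}
If $\rho$ is the density of $S$, then $q\ge\sum_Tc(T)x_T\ge\rho\sum_T|T\cap U|\,x_T\ge\rho u$, while $c(S)=\rho\,(u-u')$.
\end{proof}

We also note that for $z\ge1$,
\begin{equation}\label{eq:H}
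H_z\ \ge\ 1+\int_2^{\lfloor z\rfloor+1}\frac{dt}{t}\ \ge\ 1+\ln\frac z2.
\end{equation}

\subsection{A Combinatorial Proof}\label{sec:comb}

While $|U|>6d$, buy a cover-set of minimum density. Then cover $U$ optimally, by trying all families of at most $6d$ cover-sets. This takes time $\mathrm{poly}(n,m)\cdot m^{O(d)}$.

If $n\le6d$, the output is optimal. Otherwise apply Lemma~\ref{lem:step} with $x$ an optimal cover and $q=\OPT$. Over all greedy steps but the last, the logarithms telescope, so these steps cost at most $\OPT\cdot\ln\frac n{6d}$. The last greedy step costs at most $\OPT$, and so does the optimal cover of $U$. Since $\ln3>1$, the ratio is at most
\[
2+\ln\frac n{6d}\ \le\ 1+\ln\frac n{2d}\ \le\ H_{n/d}.
\]
This proves Theorem~\ref{thm:approx}.\qed

\subsection{A Proof through the Lov\'asz--Schrijver System}

Following~\cite{CFG}, let $P_q$ be the polytope of fractional covers of cost at most $q$. The cost bound survives conditioning, so all the sets on which we condition cost at most $q$ together. We save these sets for the end, where the greedy bound per item is worst.

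\begin{lemma}\label{lem:ls}
Let $d\in\{1,\dots,n\}$. Given $(1,x)\in K_d(P_q)$ with its witnesses at all levels, one can find a cover of cost at most $H_{n/d}\cdot q$ in polynomially many steps.
\end{lemma}

\begin{proof}
We proceed in three phases.
\begin{enumerate}
\item Let $S$ have minimum density in the support of $x$. If $|U\setminus S|\ge2d$, buy $S$ and repeat, leaving $x$ unchanged.
\item Condition on the set $S$ that ended Phase 1, and buy it. Then, while some set in the current support contains at least two uncovered items, condition on it and buy it.
\item For each item still uncovered, buy a cheapest set containing it.
\end{enumerate}
If Phase 1 buys anything, it costs at most $q\ln\frac n{2d}$, by Lemma~\ref{lem:step} and telescoping. So by~\eqref{eq:H} it always costs at most $(H_{n/d}-1)q$.

The first set of Phase 2 leaves at most $2d-1$ items uncovered. Hence there are at most $1+(d-1)$ conditionings, and they end at a point $x'\in P_q$. By Fact~\ref{fact:face}(a), every set bought in Phase 2 has $x'_S=1$. Phase 3 pays at most $\sum_{S\ni a}c(S)x'_S$ for the item $a$. No set in the support of $x'$ contains two such items, and the sets of Phase 2 contain none. So Phases 2 and 3 together cost at most $\sum_Sc(S)x'_S\le q$.
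\end{proof}

To obtain Theorem~\ref{thm:approx} again, round $d$ up and scale the costs to integers. The point $x$ and all its witnesses are the variables of a linear program of size $\mathrm{poly}(n,m)\cdot m^{O(d)}$. This program is feasible for $q=\OPT$. Find the least feasible integer $q$ by binary search, and apply Lemma~\ref{lem:ls}.

\section{The Sherali--Adams Integrality Gap for \setc}\label{sec:sa}

\begin{definition}
Consider linear constraints on $N$ variables that include the bounds $0\le x_i\le1$. Their level-$\ell$ Sherali--Adams relaxation has a variable $y_A$ for each $A\subseteq[N]$ with $|A|\le\ell+1$, where $y_\emptyset=1$. For each original constraint $a\cdot x\ge b$ and all disjoint $I,J\subseteq[N]$ with $|I|+|J|\le\ell$, it requires
\begin{equation}\label{eq:sa}
\sum_{T\subseteq J}(-1)^{|T|}\Bigl(\sum_ia_i\,y_{I\cup T\cup\{i\}}-b\,y_{I\cup T}\Bigr)\ \ge\ 0.
\end{equation}
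\end{definition}

We apply this to the constraints of a fractional cover, with unit costs. The objective is $\sum_iy_{\{i\}}$. One lemma supplies the instance and another the solution.

\begin{lemma}\label{lem:instance}
Fix $0<\eps<1$. For all sufficiently large $n$, there is an instance with $n$ items and $n$ distinct cover-sets in which every item lies in at least $(\eps-\eps^2)n$ cover-sets, and every cover uses more than $(\ln n)/\eps$ of them.
\end{lemma}

\begin{lemma}\label{lem:product}
Suppose that every item lies in at least $f\ge\ell+1$ cover-sets, and put $\alpha=1/(f-\ell)$. Then $y_A=\alpha^{|A|}$ is feasible at level $\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
Take the instance of Lemma~\ref{lem:instance}, and let $f=(\eps-\eps^2)n$ and $\ell=\lfloor\gamma f/(1+\gamma)\rfloor$. Then $f-\ell\ge f/(1+\gamma)\ge1$ for large $n$. By Lemma~\ref{lem:product}, the relaxation has value at most
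\[
\frac n{f-\ell}\ \le\ \frac{1+\gamma}{\eps(1-\eps)}.
\]
Since $\OPT>(\ln n)/\eps$, the gap is at least $\frac{1-\eps}{1+\gamma}\ln n$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:instance} and~\ref{lem:product}}

\begin{proof}[Proof of Lemma~\ref{lem:instance}]
Put each item in each of $n$ sets independently with probability $p=\eps/(1+\eps)$. The constant $\eta=p-(\eps-\eps^2)=\eps^3/(1+\eps)$ is positive. By Hoeffding's inequality, some item lies in fewer than $(p-\eta)n$ sets with probability at most $ne^{-2\eta^2n}=o(1)$. Some two sets coincide with probability at most $n^2(1-2p(1-p))^n=o(1)$.

Let $k=\lfloor(\ln n)/\eps\rfloor$ and $\theta=\ln(1+\eps)/\eps<1$. A fixed family of $k$ sets misses each item independently with probability $(1+\eps)^{-k}\ge n^{-\theta}$. So some $k$ sets cover all items with probability at most $n^k\exp(-n^{1-\theta})=o(1)$. For large $n$, some outcome avoids all three events.
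\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $Z_1,\dots,Z_N$ be independent 0-1 variables of mean $\alpha$, so that $y_A=\E\prod_{i\in A}Z_i$. Given $I$ and $J$, put $W=\prod_{i\in I}Z_i\prod_{j\in J}(1-Z_j)$. Expanding the product over $J$ shows that the left side of~\eqref{eq:sa} is
\[
\E\bigl[W\,(a\cdot Z-b)\bigr]=\E[W]\,(a\cdot z-b),
\]
where $z$ equals $1$ on $I$, $0$ on $J$, and $\alpha$ elsewhere. As $W\ge0$, it suffices that $z$ is a fractional cover. Clearly $z\in[0,1]^N$. Each item lies in at least $f-\ell=1/\alpha$ sets outside $J$, and $z$ gives each of them weight at least $\alpha$.
\end{proof}

\section{The $\LS_+$ Integrality Gap for \knap}\label{sec:knap}

A \knap\ instance has rewards $r_i\ge0$, sizes $c_i\ge0$ and a capacity $C\ge0$. Let $P=\{x\in[0,1]^n:c\cdot x\le C\}$, and let $\OPT$ now denote the maximum of $r\cdot x$ over the 0-1 points of $P$.

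Conditioning on an item $i$ leaves a smaller \knap\ instance, so we can use induction. The reward $r_i$ is then collected without loss, which saves an amount proportional to $r_i$. Summing these savings with weights $r_ix_i$ gives a multiple of
\[
Q(x)=\sum_ir_i^2x_i .
\]
The next lemma shows that $Q(x)$ is large whenever $x$ has a large gap.

\begin{lemma}\label{lem:Q}
Every $x\in P$ satisfies $r\cdot x-\OPT\le\sqrt{Q(x)}$.
\end{lemma}

\begin{proof}
The left side is affine in $x$ and the right side is concave, so we may assume that $x$ is a vertex of $P$. The claim is clear if $x$ is integral. Otherwise $x$ has exactly one fractional coordinate $j$, since at least $n-1$ box constraints are tight. Rounding it down gives a 0-1 point of $P$. Hence $r\cdot x-\OPT\le r_jx_j\le r_j\sqrt{x_j}\le\sqrt{Q(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
We use induction on $k$, for all instances at once. Let $(1,x)\in K_k^+(P)$ have witness $Y$, and put $V=r\cdot x$. If $x_i>0$, then $x^i\in P$ and $x^i_i=1$, so $c_i\le C$ and $r_i\le\OPT$. In particular, $V=0$ if $\OPT=0$. We may therefore scale the rewards so that $\OPT=1$, and assume that $V=1+h$ with $h>0$. By Lemma~\ref{lem:Q},
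\begin{equation}\label{eq:base}
h^2\ \le\ Q(x)\ \le\ V=1+h .
\end{equation}
This forces $h<2$, and so $h^2\le V<3$. The case $k=1$ follows.

Now let $k\ge2$ and $g=\sqrt{3/(k-1)}$. For $i$ with $x_i>0$, consider the instance with item $i$ removed and capacity $C-c_i$. Its optimum is at most $1-r_i$. By Fact~\ref{fact:face}(b), the vector $x^i$ without coordinate $i$ is feasible for it at level $k-1$. The induction hypothesis gives $r\cdot x^i-r_i\le(1+g)(1-r_i)$, that is,
\begin{equation}\label{eq:ind}
r\cdot x^i+g\,r_i\ \le\ 1+g .
\end{equation}
Evaluate the positive semidefinite form $Y$ at $(-V,r_1,\dots,r_n)$, and then apply~\eqref{eq:ind}:
\[
V^2\ \le\ \sum_{i,j\ge1}r_ir_jY_{ij}\ =\sum_{i:\,x_i>0}r_ix_i\,(r\cdot x^i)\ \le\ (1+g)V-g\,Q(x).
\]
Together with~\eqref{eq:base}, this gives $gh^2\le V(g-h)$. In particular $h<g$. Dividing by $Vgh^2$, we get
\[
\frac13\ \le\ \frac1V\ \le\ \frac1{h^2}-\frac1{gh}\ \le\ \frac1{h^2}-\frac1{g^2}\ =\ \frac1{h^2}-\frac{k-1}3 .
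\]
Thus $h\le\sqrt{3/k}$.
\end{proof}

\subsection{The Rounding Algorithm}

Like the proof in~\cite{CFG}, this one yields an algorithm. Given $x$ and its witnesses, return the best of the following solutions:
\begin{enumerate}
\item the single items in the support of $x$;
\item the rounded-down vertices in a convex decomposition of $x$ into at most $n+1$ vertices of $P$;
\item if $k\ge2$ and $x\ne0$, the item $i$ in the support that maximizes $r\cdot x^i+g\,r_i$, together with the recursive rounding of $x^i$ in the smaller instance.
\end{enumerate}
The proof above applies with the reward of the output in place of $\OPT$. The first two kinds of solution give~\eqref{eq:base}. The third gives~\eqref{eq:ind} for the maximizing $i$, and hence for every $i$ in the support. So at most $k-1$ conditionings produce a solution of reward at least $r\cdot x/(1+\sqrt{3/k})$.

\section{Conclusion}

The two \setc\ arguments show why it matters whether the objective is lifted. When the cost bound is a constraint, all the sets on which we condition share the one budget $q$. When it is not, a solution can answer each conditioning by changing only the coordinate concerned, as the product distribution does.

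For \knap, our bound for $\LS_+$ is $1+O(k^{-1/2})$, while the Lasserre system achieves $1+O(1/k)$~\cite{KMN}. We do not know whether $\LS_+$ achieves the latter rate as well.

\begin{thebibliography}{99}

\bibitem{AAT} M.~Alekhnovich, S.~Arora and I.~Tourlakis. Towards strong nonapproximability results in the Lov\'asz--Schrijver hierarchy. In \emph{STOC}, 2005.

\bibitem{AT} Y.~H. Au and L.~Tun\c{c}el. A comprehensive analysis of polyhedral lift-and-project methods. \emph{SIAM J. Discrete Math.} 30, 2016. arXiv:1312.5972.

\bibitem{CFG} E.~Chlamt\'a\v{c}, Z.~Friggstad and K.~Georgiou. Understanding Set Cover: sub-exponential time approximations and lift-and-project methods. arXiv:1204.5489, 2012. Journal version: Lift-and-project methods for Set Cover and Knapsack, \emph{Algorithmica} 80, 2018.

\bibitem{C} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Math. Oper. Res.} 4, 1979.

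\bibitem{CD} W.~Cook and S.~Dash. On the matrix-cut rank of polyhedra. \emph{Math. Oper. Res.} 26, 2001.

\bibitem{CKPW} M.~Cygan, \L.~Kowalik, M.~Pilipczuk and M.~Wykurz. Exponential-time approximation of hard problems. arXiv:0810.4934, 2008.

\bibitem{CKW} M.~Cygan, \L.~Kowalik and M.~Wykurz. Exponential-time approximation of weighted set cover. \emph{Inform. Process. Lett.} 109, 2009.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem{G+} K.~Georgiou, A.~Jiang, E.~Lee, A.~A. Olave, I.~Seong and T.~Upadhyaya. Lift \& project systems performing on the partial-vertex-cover polytope. arXiv:1409.6365.

\bibitem{GT} M.~X. Goemans and L.~Tun\c{c}el. When does the positive semidefiniteness constraint help in lifting procedures? \emph{Math. Oper. Res.} 26, 2001.

\bibitem{J} D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{J. Comput. System Sci.} 9, 1974.

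\bibitem{KMN} A.~R. Karlin, C.~Mathieu and C.~T. Nguyen. Integrality gaps of linear and semi-definite programming relaxations for Knapsack. In \emph{IPCO}, 2011.

\bibitem{L} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.

\bibitem{LS} L.~Lov\'asz and A.~Schrijver. Cones of matrices and set-functions and 0-1 optimization. \emph{SIAM J. Optim.} 1, 1991.

\bibitem{SA} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.} 3, 1990.

\end{thebibliography}
\end{document}
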